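\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\title{On Rainbow Triangles in Graphs with Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many rainbow triangles can an $r$-edge-colored graph with $n$ vertices and $m$ edges contain? Chao, Sankar and Yu proved the bound $C_rm^{3/2}$, where $C_r=\sqrt{2(r-2)/(9r)}$. For $r\ge10$, we improve it at every edge density above that of their extremal construction. This proves, for all $r\ge10$, their conjecture that there are at most $\frac{(r-1)(r-2)}{r^2-2r+2}\cdot\frac{n^3}6$ rainbow triangles. The constant is sharp whenever a projective plane of order $r-1$ exists.

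For all $r$, we also sharpen the bound $C_rm^{3/2}$ when the color classes have unequal sizes, and we increase the known saving in $C_r$ from order $r^{-16}$ to order $r^{-4}$ when no such plane exists. Finally, we show that the bound does not extend to multijoints, disproving a conjecture of Yu and Zhao.
\end{abstract}

\section{Introduction}

The Kruskal--Katona theorem bounds the number of triangles in a graph in terms of its number of edges. In the colored version of the problem, one counts only the \emph{rainbow} triangles, those whose edges have three different colors. Throughout, $G$ is a simple $r$-edge-colored graph with $n$ vertices, $m$ edges and $T$ rainbow triangles, and $q=r-1$. Extending a theorem of Chao and Yu \cite{CY} for three colors, Chao, Sankar and Yu proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{CSY}}]\label{thm:CSY}
If $r\ge3$, then $T\le C_rm^{3/2}$, where $C_r=\sqrt{\frac{2(r-2)}{9r}}$.
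\end{theorem}

Given an affine plane of order $q$, let $\mathcal A_q$ be the complete graph on its points, with each edge colored by the parallel class of its line. Balanced blowups of $\mathcal A_q$ attain Theorem~\ref{thm:CSY}. They have edge density $2m/n^2=1-q^{-2}$, and adding isolated vertices gives examples of lower density.

To obtain denser graphs, one can repeat the construction inside each part. Chao, Sankar and Yu conjectured that this iteration is optimal \cite[Conjecture 7.2]{CSY}: every $G$ should satisfy $T\le\gamma n^3/6$, where
\[
\gamma=\frac{q(q-1)}{q^2+1}=\frac{(r-1)(r-2)}{r^2-2r+2}.
\]
Our main result improves Theorem~\ref{thm:CSY} throughout this dense range.

\begin{theorem}\label{thm:main}
If $r\ge10$, then
\begin{equation}\label{eq:main}
6T\le\gamma\Big(n^3-\sum_{v\in V(G)}(n-\deg v)^2\Big).
\end{equation}
In particular, by convexity, $T\le\frac{2\gamma}{3}\cdot\frac{m(n^2-m)}{n}$.
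\end{theorem}

The ratio of the last bound to $C_rm^{3/2}$ is a decreasing function of $2m/n^2$ and equals $1$ at $1-q^{-2}$. So Theorem~\ref{thm:main} is stronger than Theorem~\ref{thm:CSY} exactly when $2m/n^2>1-q^{-2}$.

If $\mathcal A_q$ exists, then \eqref{eq:main} has many equality cases. Start with an edgeless graph, viewed as a single part, and repeatedly replace a part by a balanced blowup of $\mathcal A_q$. For a part of size $s$, this adds $\gamma(1-q^{-4})s^3$ to both sides of \eqref{eq:main}, so equality is preserved. Since $n-\deg v\ge1$, we obtain the conjecture for $r\ge10$.

\begin{corollary}\label{cor:vertices}
If $r\ge10$, then $T\le\gamma(n^3-n)/6$. If a projective plane of order $q$ exists, this is attained whenever $n$ is a power of $q^2$.
\end{corollary}

We do not settle the conjecture for $4\le r\le9$.

\subsection{Comparison with previous work}

For $r=3$, maximizing $T$ for given $n$ is a problem of Erd\H os and S\'os (see \cite{EH}). Balogh, Hu, Lidick\'y, Pfender, Volec and Young \cite{BHLPVY} solved it for large $n$ by a computer-assisted flag algebra and stability argument. For $r\ge4$, the best earlier bound that we know is $T\le(1+q^{-2})\gamma n^3/6$, which follows from \cite[Claim 4.3]{CSY}. Iterated blowups are also known to maximize the number of copies of a fixed rainbow $K_k$ for $k\ge11$, by work of Cairncross, Mizgerd and Mubayi \cite{CMM}.

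Our proof is by counting and needs no computer. Its basic object is the set of vertices that see a given edge in a given pair of colors, which we call a \emph{cell}. Cells come from \cite{CSY}, where they are the supports of resampled vertices. We use them in an extremal vertex weighting, in the manner of Motzkin and Straus \cite{MS}. The new step is to bound the triangles inside each cell by the extremal value itself, which accounts for all deeper levels of the iteration at once.

\subsection{Missing planes and unequal color classes}

Theorem~\ref{thm:CSY} can also be improved at all densities, in two situations. First, if there is no projective plane of order $r-1$, then \cite[Corollary 1.6]{CSY} lowers $C_r$ by $\Theta(r^{-16})$. We prove a larger saving.

\begin{theorem}\label{thm:gap}
There is an absolute constant $\alpha>0$ such that, if $r\ge3$ and there is no projective plane of order $r-1$, then $T\le(C_r-\alpha r^{-4})m^{3/2}$.
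\end{theorem}

Second, suppose that $m_a$ edges have color $a$. For $r\ge4$, the refinement in \cite[Section 7.1]{CSY} helps only when one or two colors dominate. The next bound improves on Theorem~\ref{thm:CSY} whenever the $m_a$ are not all equal, because $\sum_{a<b}m_am_b\le\frac{r-1}{2r}m^2$ with equality only for equal classes.

\begin{theorem}\label{thm:classes}
Let $r\ge3$, and let $t(e)$ be the number of rainbow triangles containing the edge $e$. Then
\[
\sum_et(e)^2\le\frac{4(r-2)}{r-1}\sum_{a<b}m_am_b,
\qquad\text{and hence}\qquad
T^2\le\frac{4(r-2)}{9(r-1)}\,m\sum_{a<b}m_am_b.
\]
\end{theorem}

The proof extends the counting argument of Balogh, Bradshaw, Garcia and Lidick\'y \cite{BBGL} for three colors.

\subsection{Connection to the joints problem}

A \emph{multijoint} of three families of lines $\mathcal L_1,\mathcal L_2,\mathcal L_3$ in three-dimensional space is a point lying on three non-coplanar lines, one from each family. When all lines are intersections of generic planes, multijoints correspond to rainbow triangles. Yu and Zhao \cite[Section 3]{YZ} conjectured that there are always at most $\sqrt{2|\mathcal L_1||\mathcal L_2||\mathcal L_3|}$ multijoints, and it is asked in \cite{CSY} whether Theorem~\ref{thm:CSY} holds for arbitrary lines. The conjecture is false, and the answer to the question is no for $r=3$.

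\begin{proposition}\label{prop:joints}
There are three families of four lines in $\mathbb R^3$ with $12$ multijoints, while $\sqrt{2\cdot4^3}=C_3\cdot12^{3/2}<12$.
\end{proposition}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces cells and links. Theorems~\ref{thm:main}, \ref{thm:gap} and \ref{thm:classes} are proved in Sections~\ref{sec:dense}, \ref{sec:gap} and \ref{sec:classes}, which are independent of each other. Section~\ref{sec:remarks} contains the proof of Proposition~\ref{prop:joints} and some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and cells}

Put $\beta=q^{-2}$, $\lambda=1-1/q$ and $\kappa=1-1/r$. We often use the identities
\begin{equation}\label{eq:id}
\lambda=q(q-1)\beta=\kappa(1-\beta)=\gamma(1+\beta),\qquad 2-\lambda=r/q.
\end{equation}
Let $\chi(uv)\in[r]$ be the color of the edge $uv$, and set $\chi(uv)=0$ if $uv$ is not an edge, including when $u=v$. Let $N(x)$ be the neighborhood of $x$.

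A \emph{weighting} is a probability distribution on $V=V(G)$. In Sections~\ref{sec:prelim}--\ref{sec:gap}, $|A|$ denotes the weight of a set $A$, and $\int$ denotes a weighted sum. Pairs and triples are ordered, may repeat vertices, and carry the product weight.

Let $d(v,w)$ be the weight of the vertices $x$ for which $xvw$ is a rainbow triangle. If $vw$ is an edge, these vertices split into $q(q-1)$ possibly empty \emph{cells} according to the pair $(\chi(xv),\chi(xw))$. We write $C_{vw}(x)$ for the cell containing $x$.

\subsection{Links}

Fix a vertex $x$; most of the following notation suppresses it. The \emph{link} $L_x$ is the set of pairs $(v,w)$ for which $xvw$ is a rainbow triangle. We view it as a graph in which $v$ has weighted degree $d(x,v)$. Let $e_x(A)$ be the weight of $L_x\cap A^2$.

Give each vertex $v$ the \emph{label} $f(v)=\chi(xv)$ if $v\in N(x)$, and $f(v)=1$ otherwise. Every pair in $L_x$ has two different labels. For $A\subseteq V$, let $A_a$ be the set of its vertices with label $a$, and put
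\[
M(A)=|A|^2-\sum_{a=1}^r|A_a|^2,\qquad
W(A)=\sum_{a=1}^r\Big(|A_a|-\frac{|A|}r\Big)^2,\qquad
Y(A)=M(A)-e_x(A).
\]
Thus $Y(A)\ge0$ is the weight of the pairs in $A$ that have different labels but are not in $L_x$, and
\begin{equation}\label{eq:turan}
e_x(A)=\kappa|A|^2-W(A)-Y(A).
\end{equation}
If $A$ uses at most $q$ labels, then $M(A)\le\lambda|A|^2$. Finally, for $y\in V$ let
\[
S_y=\{v:\chi(yv)=\chi(xv)\},\qquad U_y=\{v\in S_y:f(v)\ne f(y)\}.
\]

\begin{lemma}\label{lem:link}
The following hold.
\begin{enumerate}
\item[(a)] If $v\in S_y$, then $(y,v)\notin L_x$.
\item[(b)] If $(v,w)\in L_x$, then $y\in C_{vw}(x)$ if and only if $v,w\in S_y$.
\item[(c)] For every $A\subseteq V$, we have $Y(A)\ge2\int_{y\in A}|U_y\cap A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definitions. For (c), if $y,v\in A$ and $v\in U_y$, then $Y(A)$ counts both $(y,v)$ and $(v,y)$. We cannot also have $y\in U_v$, since then $\chi(xv)=\chi(yv)=\chi(xy)$ and so $f(v)=f(y)$.
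\end{proof}

\section{Rainbow triangles in dense graphs}\label{sec:dense}

In this section we prove Theorem~\ref{thm:main}. Since $r\ge10$, we have
\begin{equation}\label{eq:num}
\beta\le\tfrac1{81},\qquad \tfrac78\le\gamma\le\kappa,\qquad 1-\gamma\ge9\beta,\qquad\lambda\ge\tfrac89.
\end{equation}

\subsection{An extremal weighting}

Define a symmetric function $\ell:V^3\to[0,1]$ as follows. It equals $1$ on rainbow triangles, $\gamma$ if all three pairs have $\chi=0$, $\gamma/3$ if exactly two do, and $0$ otherwise. With $\nu(x)=1-|N(x)|$, we have
\[
\int_{V^3}\ell=\int_xe_x(V)+\gamma\int_x\nu(x)^2.
\]
For the uniform weighting, \eqref{eq:main} says that this is at most $\gamma$. Let $t$ be the maximum of $\int_{V^3}\ell$ over all weightings, and suppose for a contradiction that $t>\gamma$.

Fix a maximizing weighting and delete the vertices of weight zero. The partial derivatives of the cubic form $\int_{V^3}\ell$ are then all equal, so
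\begin{equation}\label{eq:lagrange}
\int_{y,z}\ell(x,y,z)=t\qquad\text{for every }x.
\end{equation}
For $C\subseteq V$, let $g_x(C)=\int_{(y,z)\notin C^2}\ell(x,y,z)$, so that $t-|C|^2\le g_x(C)\le t$. Restricting the weighting to $C$ and rescaling shows that $\int_{C^3}\ell\le t|C|^3$. Hence
\begin{equation}\label{eq:recursion}
\int_{x\in C}g_x(C)\ge t|C|(1-|C|^2)>\gamma|C|(1-|C|^2)\qquad\text{whenever }0<|C|<1.
\end{equation}

\begin{lemma}\label{lem:apriori}
For every vertex $x$, the following hold.
\begin{enumerate}
\item[(a)] $\nu(x)\le\beta$ and $e_x(V)\ge t-\gamma\beta^2$.
\item[(b)] $W(V)+Y(V)+(t-\gamma)\le2\kappa\beta$.
\item[(c)] $|V_a|\le(1+\sqrt2)/r\le1/4$ for every label $a$.
\end{enumerate}
Consequently, the weight $c$ of any cell satisfies $c\le1/4$ and $c^2\le6\beta$.
\end{lemma}

\begin{proof}
Let $\nu$ be the maximum of $\nu(x)$. By \eqref{eq:lagrange},
\[
t=e_x(V)+\frac\gamma3\Big(\nu(x)^2+2\int_{y\notin N(x)}\nu(y)\Big)\le e_x(V)+\gamma\nu^2 .
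\]
If $\nu(x)=\nu$, then $e_x(V)=e_x(N(x))\le\kappa(1-\nu)^2$, so $\gamma(1-\nu^2)<\kappa(1-\nu)^2$. This forces $\nu<1$ and $\gamma(1+\nu)<\kappa(1-\nu)$. By \eqref{eq:id}, $\nu<\beta$, which proves (a).

By (a) and \eqref{eq:turan}, the left side of (b) is at most $\kappa-\gamma+\gamma\beta^2=\frac{2\kappa\beta}{1+\beta}+\gamma\beta^2\le2\kappa\beta$.

Each coordinate of a vector in $\mathbb R^r$ with sum zero is at most $\sqrt\kappa$ times its norm. So $|V_a|\le1/r+\sqrt{\kappa W(V)}\le(1+\sqrt2)/r$, proving (c). The last assertion holds because all vertices in a cell of $vw$ have the same label with respect to $v$.
\end{proof}

\subsection{Averaging over cells}

We now combine \eqref{eq:recursion} with the fact that each edge has only $q(q-1)$ cells. The constants below are chosen to give equality for iterated blowups of $\mathcal A_q$. Put
\[
\mu=2\gamma(1-\beta),\qquad\theta=2\mu\beta+2\beta^2,\qquad h(d)=\theta d-\lambda\mu\beta,
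\]
\[
\Lambda_0(c)=(\mu+4\beta)c-2c^2,\qquad\Lambda(c)=\min\{\Lambda_0(c),\theta\}.
\]
By \eqref{eq:num}, we have $\mu\ge1.7$ and $3\beta\le\theta\le4\gamma\beta$. For $(v,w)\in L_x$, define the \emph{score}
\[
s_x(v,w)=g_x(C)-\gamma(1-c^2)+\Lambda(c),\qquad\text{where }C=C_{vw}(x)\text{ and }c=|C|.
\]
Call a pair $vw$ \emph{long} if $d(v,w)>2/5$. In an iterated blowup, these are the edges between different top-level parts. Let
\[
\Phi_x=\int_{(v,w)\in L_x,\ vw\text{ long}}s_x(v,w)\;-\int_{v:\ xv\text{ long}}h(d(x,v)).
\]

\begin{lemma}\label{lem:global}
We have $\int_x\Phi_x>0$.
\end{lemma}

\begin{proof}
The identity $c\Lambda_0(c)-\theta c+\mu\beta^2=(\mu-2c)(c-\beta)^2$ shows that $c\Lambda(c)\ge\theta c-\mu\beta^2$ for $0\le c\le1/4$. Let $vw$ be long, and sum over its $q(q-1)$ cells $C$. By \eqref{eq:recursion} and \eqref{eq:id},
\[
\int_{x:\,(v,w)\in L_x}s_x(v,w)>\sum_C|C|\,\Lambda(|C|)\ge\theta d(v,w)-q(q-1)\mu\beta^2=h(d(v,w)).
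\]
Now integrate over all long pairs. At least one exists, since the average of $d$ is $\int_xe_x(V)\ge t-\gamma\beta^2>2/5$.
\end{proof}

\subsection{Bounding a single link}

The next lemma contradicts Lemma~\ref{lem:global}, and so completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:local}
We have $\Phi_x\le0$ for every $x$.
\end{lemma}

\begin{proof}
Split $V$ into the vertices that resemble $x$ and the rest:
\[
B=\{y:|S_y|\ge4/5\},\qquad F=V\setminus B.
\]
Write $b=|B|$, $e=e_x(F)$, $W=W(F)$ and $Y=Y(F)$. The difference between the link and that of an iterated blowup is measured by $b-\beta$ and by the two nonnegative quantities
\[
D=W+Y=\kappa(1-b)^2-e,\qquad X=\int_{y\in B}|F\setminus S_y|.
\]
Each $y\in B$ has $|U_y|\ge4/5-1/4>1/2$. So Lemmas~\ref{lem:link}(c) and~\ref{lem:apriori}(b) give
\begin{equation}\label{eq:small}
b\le Y(V)\le2\beta,\qquad Y\le Y(V)\le2\beta,\qquad X\le b/5,\qquad e\le t\le\gamma+2\beta\le1.
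\end{equation}

We first remove the condition of being long. If $y,z\in B$, then no vertex of $S_y\cap S_z$ forms a rainbow triangle with $yz$, so $d(y,z)\le2/5$. Thus no long pair lies inside $B$. Moreover, $x\in B$ and $h(2/5)=\beta\big(\frac45\beta-\mu(\lambda-\frac45)\big)<0$. It follows that
\[
\int_{v:\ xv\text{ long}}h(d(x,v))\ge\int_{v\in F}h(d(x,v))\ge\theta e-\lambda\mu\beta(1-b).
\]
By Lemma~\ref{lem:apriori}, every score satisfies
\[
0\le\Lambda(c)-(1-\gamma)c^2\le s_x(v,w)\le t-\gamma+\gamma c^2+\theta\le(2+10\gamma)\beta .
\]
For the first inequality, we used $\Lambda_0(c)\ge c^2$ and $\theta\ge3\beta\ge c^2/8$. By Lemma~\ref{lem:link}(a), the pairs of $L_x$ with exactly one end in $B$ have weight at most $2X$. Therefore
\begin{equation}\label{eq:step1}
\Phi_x\le\int_{L_x\cap F^2}s_x+(4+20\gamma)\beta X-\theta e+\lambda\mu\beta(1-b).
\end{equation}

Next we compare each cell $C$ with $B$. The function $\Gamma(c)=\Lambda_0(c)+\gamma c^2$ is concave. Its derivative $\xi=\Gamma'(b)=2\gamma+(4-2\gamma)(\beta-b)$ satisfies
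\begin{equation}\label{eq:xi}
\xi\le2\gamma+\tfrac94\beta\le2,\qquad\xi-2b\ge2\gamma-\tfrac{25}4\beta>0 .
\end{equation}
We have $g_x(C)\le g_x(B)+2b|B\setminus C|$ and $\Gamma(|C|)\le\Gamma(b)+\xi(|C\cap F|-|B\setminus C|)$. By Lemma~\ref{lem:link}(b), integrating gives
\begin{equation}\label{eq:step2}
\int_{L_x\cap F^2}s_x\le e\big(g_x(B)-\gamma+\Gamma(b)\big)+\xi P-(\xi-2b)Q,
\end{equation}
where
\[
P=\int_{y\in F}e_x(F\cap S_y),\qquad Q=\int_{y\in B}\big(e-e_x(F\cap S_y)\big).
\]
We estimate $g_x(B)$, $P$ and $Q$ in turn.

\begin{claim}\label{cl:g}
We have $g_x(B)\le e+2X+2\beta D$ and $e\ge\gamma-\beta$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Let $F_0=F\setminus N(x)$, and consider a pair outside $B^2$ that contributes to $g_x(B)$. If both ends are in $F$, then the pair is in $L_x$ or has an end in $F_0$. If its ends are $y\in B$ and $v\in F$, then either $v\notin S_y$, or $\chi(xv)=\chi(yv)$; in the latter case this common value must be $0$, so $v\in F_0$.

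For $v\in F_0$, Lemma~\ref{lem:apriori}(a) gives $\int_z\ell(x,v,z)\le\gamma\beta$. Hence
\[
g_x(B)\le e+2X+2\beta|F_0|.
\]
The vertices of $F_0$ have label $1$ and are isolated in $L_x$, so $D\ge Y\ge2|F_0|(3/4-b)\ge|F_0|$. This proves the first bound. For the second, use $|F_0|\le\beta$ and \eqref{eq:small} to get $\gamma<t\le g_x(B)+b^2\le e+\frac45\beta+6\beta^2\le e+\beta$.
\end{proof}

\begin{claim}\label{cl:P}
We have $P\le0.42D$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
For $y\in F$, put $u=|U_y\cap F|$ and $u'=|S_y\cap F_{f(y)}|$. Then $u+u'\le4/5$ and $u'\le1/r+\sqrt W$. As $U_y$ uses at most $q$ labels,
\[
e_x(F\cap S_y)\le\lambda u^2+2uu'=u\Big(\lambda(u+u')+\frac rqu'\Big)
\le u\Big(\frac45+\frac1{5q}+\frac rq\sqrt W\Big)\le u\Big(0.823+\frac{10}9\sqrt W\Big).
\]
By Lemma~\ref{lem:link}(c), the AM--GM inequality and $Y\le2/81$,
\[
P\le0.4115Y+\tfrac59Y\sqrt W\le0.4115Y+0.2Y^2+0.4W\le0.42D.\qedhere
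\]
\end{proof}

\begin{claim}\label{cl:Q}
We have $Q\ge\frac54X-bD$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
For $y\in B$, put $z=|F\setminus S_y|\le1/5$. For any vertex, the vertices of $F$ with a different label have weight at least $3/4-b$. Hence
\[
e-e_x(F\cap S_y)\ge M(F)-M(F\cap S_y)-Y\ge2z\big(\tfrac34-b\big)-z^2-Y\ge\tfrac54z-D.
\]
Integrate over $y\in B$.
\end{proof}

Let $\Theta=\kappa(1-b)^2-\gamma+\Gamma(b)-\theta$. Then
\[
e\big(e-\gamma+\Gamma(b)-\theta\big)=e(\Theta-D)=\kappa(1-b)^2\Theta-(\Theta+e)D .
\]
Substituting \eqref{eq:step2} and the three claims into \eqref{eq:step1} therefore gives $\Phi_x\le I_0+I_1D+I_2X$, where
\begin{align*}
I_0&=\kappa(1-b)^2\Theta+\lambda\mu\beta(1-b),\\
I_1&=-\Theta-e+2\beta e+0.42\xi+(\xi-2b)b,\\
I_2&=2e+(4+20\gamma)\beta-\tfrac54(\xi-2b).
\end{align*}
It remains to check that none of these is positive. Expanding with \eqref{eq:id}, we find
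\begin{align*}
\Theta&=-2\gamma\beta(1-2\beta+b)-(2-\kappa-\gamma)(b-\beta)^2,\\
I_0&=\kappa(1-b)(b-\beta)^2\big(2\gamma\beta-(1-b)(2-\kappa-\gamma)\big).
\end{align*}
Since $2-\kappa-\gamma\ge9\beta$, we have $I_0\le0$. Since $0\le b\le2\beta$, we have $-\Theta\le2\gamma\beta+2(1-\gamma)\beta^2\le2\beta$. Finally, \eqref{eq:num}, \eqref{eq:small}, \eqref{eq:xi} and Claim~\ref{cl:g} give
\begin{align*}
I_1&\le2\beta-(\gamma-\beta)+2\beta+(0.84\gamma+\beta)+4\beta=10\beta-0.16\gamma\le\tfrac{10}{81}-0.14<0,\\
I_2&\le16\beta-\gamma\big(\tfrac12-20\beta\big)\le\tfrac{16}{81}-\tfrac7{32}<0 .\qedhere
\end{align*}
\end{proof}

\section{Stability and missing planes}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. By \cite[Corollary 1.6]{CSY}, there is a positive saving for each fixed $r$ without a plane, so we may assume that $q$ is large. Let $\delta>0$ be a small absolute constant and $\varepsilon=\delta q^{-4}$. We assume that $T^2>(1-\varepsilon)C_r^2m^3$ and construct an affine plane of order $q$. Since $C_r\ge C_3$, this suffices. All implied constants are absolute.

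\subsection{A rigidity lemma}

Call a triangle \emph{bichromatic} if its edges use exactly two colors.

\begin{lemma}\label{lem:rigid}
Let $q$ be large, and let $H$ be an $r$-edge-colored complete graph on $q^2$ vertices. Suppose that every vertex has between $0.9q$ and $1.1q$ edges of each color, and that at most $10^{-5}q^2$ triangles are bichromatic. Then an affine plane of order $q$ exists.
\end{lemma}

\begin{proof}
Call an edge \emph{bad} if it lies in more than $q/100$ bichromatic triangles, and \emph{good} otherwise. There are at most $q/100$ bad edges. Call a vertex \emph{clean} if it is on no bad edge; all but $q/50$ vertices are clean.

Let $\rho_a(u,v)$ be the number of vertices in the symmetric difference of the closed neighborhoods of $u$ and $v$ in color $a$. A good edge $uv$ of color $a$ has $\rho_a(u,v)\le q/100$. If $\rho_a(u,v)\le q/25$, then $u$ and $v$ have at least $0.8q$ common neighbors in color $a$. One of these is joined to both by good edges, so in fact $\rho_a(u,v)\le q/50$. Thus $\rho_a\le q/50$ is an equivalence relation. Call its classes \emph{$a$-blocks}.

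An edge inside an $a$-block whose color is not $a$ lies in at least $0.8q$ bichromatic triangles, so it is bad. Hence each good edge lies in exactly one block, and that block has the color of the edge. In particular, every block has between $0.89q$ and $1.2q$ vertices.

Suppose that an $a$-block $J$ has more than $q$ vertices. The edges from a clean vertex $z\notin J$ to $J$ avoid color $a$, so two of them, $zy$ and $zy'$, have the same color. If $zyy'$ is monochromatic, then $yy'$ is bad; this accounts for at most $1.1q\cdot q/100$ vertices $z$. The other choices of $z$ give at least $q^2/2$ bichromatic triangles, a contradiction. So every block has at most $q$ vertices.

A clean vertex shares a block with each of the other $r(q-1)$ vertices, so all $r$ of its blocks have exactly $q$ vertices. Every block contains a clean vertex, so every block has exactly $q$ vertices. The number of incidences between unordered pairs and blocks is thus $rq\binom q2=\binom{q^2}2$. At most $q/100$ pairs lie in no block, so there are at most $q/100$ \emph{excess} incidences, meaning incidences beyond the first for each pair.

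Suppose that blocks $J$ and $J'$ of different colors are disjoint. A clean $z\in J'$ is joined to $J$ in at most $q-1$ colors, so some block through $z$ contains two vertices of $J$. This block is not $J'$, so different clean vertices of $J'$ give different blocks. That makes at least $0.9q$ excess incidences, a contradiction.

Hence each block meets all $q$ blocks of every other color, and so meets each of them exactly once. No pair lies in two blocks, and by the count above every pair lies in one. The blocks are the lines of an affine plane of order $q$.
\end{proof}

\subsection{Counting input}

For a weighting, let $E=\int_x|N(x)|$ and $R=\int_xe_x(V)$. Put $W_x=W(N(x))$ and $Y_x=Y(N(x))$, both computed in the link of $x$. For an edge $vw$, let $\sigma(vw)=\sum_C(|C|-\beta)^2$, summed over its $q(q-1)$ cells. The first half of the next proof follows the two main inequalities of \cite[Section 4]{CSY}, in counting form and with error terms.

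\begin{lemma}\label{lem:input}
Some induced subgraph of $G$ has a weighting in which $R\ge1/2$, every vertex has $|N(x)|\ge1-2\beta$, and
\[
\int_{vw\text{ an edge}}\sigma(vw)\le\varepsilon,\qquad\int_x(W_x+Y_x)=O(\varepsilon).
\]
\end{lemma}

\begin{proof}
Let $\eta=\sqrt{(1-\varepsilon)\kappa\lambda}$. Since $\kappa\lambda=(r-2)/r$, our assumption says that $R-\eta E^{3/2}>0$ for the uniform weighting. Maximize this homogeneous function over all weightings, and delete the vertices of weight zero. Its partial derivatives are now equal and positive, so
\[
\kappa|N(x)|^2\ge e_x(V)>\eta\sqrt E\,|N(x)|\qquad\text{for every }x.
\]
Thus $|N(x)|>\eta\sqrt E/\kappa$, and averaging gives $\sqrt E>\eta/\kappa$. With $\bar d=R/E$, we obtain
\begin{equation}\label{eq:lower}
|N(x)|>(1-\varepsilon)(1-\beta),\qquad\bar d>\eta\sqrt E>(1-\varepsilon)\lambda .
\end{equation}

Let $(v,w)\in L_x$. By Lemma~\ref{lem:link}, the cell $C_{vw}(x)$ contains no neighbor of $v$ or $w$ in $L_x$. So its weight is at most $1-d(x,v)-d(x,w)+j_x(v,w)$, where $j_x(v,w)$ is the weight of their common neighbors in $L_x$. Each neighborhood in $L_x$ uses at most $q$ labels, so $\int_{L_x}j_x\le\lambda\int_ud(x,u)^2$. Integrating and applying the Cauchy--Schwarz inequality gives
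\[
\int_{vw\text{ an edge}}\sum_C|C|^2\le R-(2-\lambda)\int_{x,u}d(x,u)^2\le E\big(\bar d-(2-\lambda)\bar d^{\,2}\big).
\]
Adding $-2\beta R+\lambda\beta E$ to both sides, and using $(2-\lambda)\lambda=1-\beta$, we get
\[
0\le\int_{vw\text{ an edge}}\sigma(vw)\le E(\lambda-\bar d)\big((2-\lambda)\bar d+\beta\big).
\]
Hence $\bar d\le\lambda$, and by \eqref{eq:lower} the right side is at most $\varepsilon$.

From $\eta\sqrt E<\bar d\le\lambda$ we get $E<(1-\beta)/(1-\varepsilon)$. Together with \eqref{eq:lower}, this gives $\int_x|N(x)|^2=(1-\beta)^2+O(\varepsilon)$ and $R=\lambda(1-\beta)+O(\varepsilon)$. By \eqref{eq:turan} and \eqref{eq:id},
\[
\int_x(W_x+Y_x)=\kappa\int_x|N(x)|^2-R=O(\varepsilon).\qedhere
\]
\end{proof}

\subsection{Finding the plane}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take the weighting from Lemma~\ref{lem:input}. In a rainbow triangle sampled in proportion to its weight, each vertex and each ordered pair occurs in a given position with probability at most twice its weight. So there is a rainbow triangle $x_1x_2x_3$ with $\sigma(x_ix_j)=O(\varepsilon)$ and $Y_{x_i}=O(\varepsilon)$ for all $i\ne j$. As in \cite[Section 6]{CSY}, let $P_1,\dots,P_{q^2}$ be the following sets:
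\begin{itemize}
\item the $q(q-1)$ cells of $x_1x_2$;
\item the $q-1$ cells of $x_1x_3$ that are joined to $x_1$ in color $\chi(x_1x_2)$;
\item the cell $C_{x_2x_3}(x_1)$.
\end{itemize}
For any two of these sets, one of $x_1,x_2,x_3$ is joined to them in two different colors. So the sets are disjoint, and the non-adjacent pairs between different sets have weight at most $\sum_iY_{x_i}=O(\varepsilon)$. Also $\sum_i(|P_i|-\beta)^2=O(\delta q^{-4})$, which implies
\begin{equation}\label{eq:parts}
|P_i|\ge\beta/2\quad\text{for all }i,\qquad\sum_i\big||P_i|-\beta\big|=O(\sqrt\delta/q).
\end{equation}

Choose $v_i\in P_i$ independently, in proportion to weight, and let $H$ be the graph that they induce. Each vertex is chosen with probability at most $2q^2$ times its weight. So the expected number of non-edges of $H$ is $O(q^4\varepsilon)$. Every bichromatic triangle is counted by $Y_x$ at one of its vertices $x$, so their expected number is $O(q^6\varepsilon)$. The expectation of $\sum_iW_{v_i}$ is $O(q^2\varepsilon)$. By Markov's inequality, with probability at least $3/4$, the graph $H$ is complete, has $O(\delta q^2)$ bichromatic triangles, and has $W_{v_i}=O(\delta q^{-2})$ for every $i$.

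Condition on a value of $v_i$ satisfying this last bound, and let $A$ be its neighborhood in some color. The number of $j\ne i$ with $v_j\in A$ is a sum of independent indicators. By \eqref{eq:parts}, its mean is
\[
\sum_{j\ne i}\frac{|A\cap P_j|}{|P_j|}=q^2|A|+O(\sqrt\delta\,q+1)=q+O(\sqrt\delta\,q+1).
\]
By the Chernoff bound, it lies outside $[0.9q,1.1q]$ with probability $e^{-\Omega(q)}$. A union bound over the $rq^2$ choices of $i$ and the color shows that some outcome $H$ satisfies the hypotheses of Lemma~\ref{lem:rigid}.
\end{proof}

\section{Unequal color classes}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
In this proof all sums are unweighted. Suppose that $xyu$ and $xyv$ are rainbow triangles. Let $(a,b)=(\chi(xu),\chi(yu))$ and $(a',b')=(\chi(xv),\chi(yv))$, and put
\[
\omega(x,y;u,v)=(1+\one_{a=a'})(1+\one_{b=b'})-\tfrac12(\one_{a=b'}+\one_{b=a'}).
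\]
For all other quadruples, put $\omega=0$. The function $\omega$ is symmetric in $x,y$ and in $u,v$. We call $xy$ the \emph{spine}.

\begin{claim}\label{cl:four}
For any four vertices, the sum of $\omega$ over the six choices of spine is at most twice the number of perfect matchings whose two edges have different colors. Repeated vertices are treated as non-adjacent copies.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
We distinguish cases by the number of rainbow triangles. If there is at most one, the sum is zero.

If there are two, only one spine contributes. The matchings avoiding it have colors $\{a,b'\}$ and $\{b,a'\}$; suppose that $j$ of these two are monochromatic. If $a=a'$ or $b=b'$, then $j=0$ and $\omega\le4$. Otherwise $\omega=1-j/2\le2(2-j)$.

In the remaining cases all six edges are present. If $j$ of the three perfect matchings are monochromatic, the required bound is $6-2j$. With four rainbow triangles, the coloring is proper and the sum is exactly $6-2j$.

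With three rainbow triangles, the contributing spines are the three edges at their common vertex, and these have distinct colors. If the fourth triangle is monochromatic, then $j=0$ and the sum is $6$. If it is bichromatic, then $j\le2$ and the sum is $4-j\le6-2j$.
\end{proof}

Summing the claim over all ordered quadruples gives
\[
\sum_{x,y,u,v}\omega(x,y;u,v)\le\sum_{a\ne b}(2m_a)(2m_b)=8\sum_{a<b}m_am_b.
\]
Now fix an edge $xy$, and let $n_{ab}$ be the number of vertices in its cell with colors $(a,b)$. Let $\mathbf r,\mathbf c\in\mathbb R^q$ be the vectors of row sums and column sums of $(n_{ab})$. Since $\langle\mathbf r,\mathbf c\rangle\le\frac12(\|\mathbf r\|^2+\|\mathbf c\|^2)$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{u,v}\omega(x,y;u,v)&=t(xy)^2+\|\mathbf r\|^2+\|\mathbf c\|^2-\langle\mathbf r,\mathbf c\rangle+\sum_{a,b}n_{ab}^2\\
&\ge\Big(1+\frac1q+\frac1{q(q-1)}\Big)t(xy)^2=\frac q{q-1}\,t(xy)^2 .
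\end{align*}
Summing over both orientations of every edge proves the first inequality. The second follows from $(3T)^2\le m\sum_et(e)^2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Multijoints}

Our example is part of the classical Reye configuration \cite[\S22]{HC}.

\begin{proof}[Proof of Proposition~\ref{prop:joints}]
In real projective space, take the eight vertices of the cube $\{0,1\}^3$, its center, and the three points at infinity of its edges. Each of these twelve points lies on four of the sixteen lines spanned by the edges and the long diagonals. No three of those four lines are coplanar. Consider the families
\begin{align*}
\mathcal L_1&=\{\overline{000,111},\ \overline{100,110},\ \overline{010,011},\ \overline{001,101}\},\\
\mathcal L_2&=\{\overline{110,001},\ \overline{010,000},\ \overline{100,101},\ \overline{111,011}\},\\
\mathcal L_3&=\{\overline{101,010},\ \overline{001,011},\ \overline{111,110},\ \overline{100,000}\}.
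\end{align*}
The twelve lines are distinct. Each family covers all eight vertices and consists of one diagonal and one edge in each direction, so it covers all twelve points. Every one of them is therefore a multijoint. A projective transformation moves them all into $\mathbb R^3$.
\end{proof}

The best constant in the three-dimensional multijoints bound thus lies between $3/2$ and the upper bound $\sqrt6$ of \cite{YZ}. We do not know whether arbitrarily large real configurations can beat $\sqrt2$ by a constant factor.

\subsection{Between four and nine colors}

In Section~\ref{sec:dense}, the hypothesis $r\ge10$ enters only through numerical estimates, most importantly those for $I_1$ and $I_2$. We expect \eqref{eq:main} to hold for every $r\ge3$. Our split of the link at a single threshold appears too wasteful to reach $r=4$.

\subsection{The saving when no plane exists}

The exponent $4$ in Theorem~\ref{thm:gap} cannot be lowered below $2$. Indeed, if $r-2$ is a prime congruent to $5$ modulo $8$, then the Bruck--Ryser theorem \cite{BR} excludes a plane of order $r-1$. On the other hand, blowups of $\mathcal A_{r-2}$ attain the constant $C_{r-1}=C_r-\Theta(r^{-2})$. Determining the correct exponent remains open.

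\end{document}
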